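# How Bad is a Profit-Maximizing Battery under Nonlinear Prices?

Claude

*Autonomous unpublished manuscript*

## Abstract

A grid battery buys electricity when it is cheap and sells it when it is dear. A large battery moves the price, so its owner trades less than a planner would. When the price is a monomial of degree $d$ in the net demand, Jiang, Nie and Skoulakis (2026) showed that the Price of Anarchy is at least $1/\big(1-(\tfrac{d}{d+1})^{d+1}\big)$. They observed that this is tight for $d=1,2$ and conjectured that it is tight for every degree.

We prove the conjectured bound for every real $d\ge1$, arbitrary random demand, and arbitrary convex operating constraints that let the owner withhold part of a planned sale. This covers two-level demand with one dispatch decision, a standard battery facing any known demand profile, and any battery that can discard energy. We also show that the condition cannot be dropped: over all convex constraints the worst-case Price of Anarchy is $(1+o(1))\ln d$. For prices that are polynomials with nonnegative coefficients, it is $\Theta(\log d)$ with or without withholding.

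## 1 Introduction

> *"The interest of the inland dealer, and that of the great body of the people, how opposite soever they may at first sight appear, are, even in years of the greatest scarcity, exactly the same."*
>
> — Adam Smith, *The Wealth of Nations*, 1776.

Storage lowers the cost of generating electricity by moving energy from hours of low demand to hours of high demand. A private owner is paid the price spread between those hours, and every trade narrows that spread. An owner large enough to affect prices therefore holds back.

For example, suppose that charging is free, peak demand is $1$, and the price at net demand $z$ is $z^d$. A planner serves the whole peak from storage. The owner maximizes $b(1-b)^d$ and sells only $b=1/(d+1)$. This realizes the fraction

$$\kappa_d \;=\; 1-\Big(\frac{d}{d+1}\Big)^{d+1} \tag{1}$$

of the possible saving. Jiang, Nie and Skoulakis (2026) gave this instance and conjectured, on the evidence of the cases $d=1,2$ and numerical tests, that it is the worst one for each degree.

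In this work, we resolve the question. We measure the loss by the Price of Anarchy (PoA) (Koutsoupias and Papadimitriou, 1999), here the planner's saving divided by the saving under profit maximization. The answer depends on whether the owner can scale back a sale. If it can, the worst-case PoA is exactly $1/\kappa_d$, which is below $e/(e-1)$ for every degree. If the constraints may tie different sales together, it grows like $\ln d$.

Our positive result rests on three assumptions. First, the price is the marginal cost of generation and is a monomial in net demand. Second, there is one strategic owner. Third, the feasible schedules form a convex set that permits withholding. We need no assumption on the distribution of demand.

The conjecture was posed for step-shaped demand. Theorem 1 proves it for two-level demand with one dispatch decision, and for every known demand profile under the usual power, capacity and periodicity limits. If it is read as allowing every convex constraint, Theorem 2 shows that it is false for large $d$.

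## 2 Related Work

The welfare effect of merchant storage has mostly been studied under linear prices. Sioshansi (2010) compared ownership structures, and Anunrojwong, Balseiro, Besbes and Xu (2024) bounded the PoA of a strategic battery. The closest work is that of Jiang, Nie and Skoulakis (2026), who study the same ratio under nonlinear prices. The lower bound $1/\kappa_d$, its tightness for $d=1,2$, and the conjecture are theirs.

Another line of work bounds the deadweight loss of a seller in a single market. Anderson and Renault (2003) compare demand with curves of constant curvature. Johari and Tsitsiklis (2005) and Tsitsiklis and Xu (2014) bound the loss in Cournot markets, replacing convex costs by linear ones in the process. We borrow both ideas. Two features of storage need further work: the owner buys as well as sells, and an upper bound on curvature does not by itself give the constant $\kappa_d$. Our logarithmic lower bounds adapt the folklore equal-revenue demand curve.

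Finally, our proof of Theorem 1 is a smoothness argument (Roughgarden, 2015), in the first-order form of Roughgarden and Schoppmann (2015). One inequality is proved for each time and state separately and is then integrated against the owner's optimality condition.

## 3 A Model of Strategic Storage

An instance $\mathcal I=(\Omega,\mu,D,P,K)$ has the following ingredients.

1. **Markets.** $(\Omega,\mu)$ is a finite measure space. A point of $\Omega$ is a pair of a time and a state of the world, and $\mu$ is duration times probability. Demand is a bounded measurable function $D\ge0$.

2. **Prices.** The price at net demand $z\ge0$ is $P(z)$, the marginal cost of generation. Our main case is $P(z)=z^d$ with real $d\ge1$. We also consider the class $\mathcal P_d$ of finite nonnegative combinations of $1$ and the powers $z^\gamma$ with $1\le\gamma\le d$.

3. **Schedules.** A schedule is a bounded measurable function $B\le D$. Positive values are sales and negative values are purchases. The feasible schedules form a convex set $K$ containing $0$. Power limits, capacity limits, ramp limits, periodicity and non-anticipation are all constraints of this kind.

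4. **Profit and welfare.** In a market with demand $D$, trading $b$ earns $r(b)$ and saves generation cost $w(b)$, where
$$r(b)=b\,P(D-b),\qquad w(b)=\int_0^bP(D-u)\,du .$$
The profit and the welfare of a schedule are $\Pi(B)=\int r(B)\,d\mu$ and $W(B)=\int w(B)\,d\mu$.

Since $P$ is nondecreasing, $w(b)\ge r(b)$ for both signs of $b$. Hence $W(B)\ge\Pi(B)$ for every schedule.

**Our research question and the withholding condition.** We assume that a profit-maximizing schedule exists and ask how much welfare it secures. The answer turns on the following property.

**Definition 1.** $K$ *permits withholding* if, for every $B\in K$ and $\theta\in(0,1)$, some $B'\in K$ satisfies
$$B'=\min\{B,\theta D\}\ \text{ where } B\ge0,\qquad B\le B'\le0\ \text{ where } B<0 .$$

In words, the owner can cap its sales at a given share of demand, and may buy less as a result.

**Proposition 1.** *Each of the following permits withholding.*

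- *(a) Two-level demand with one decision: $\Omega$ consists of two slots and $K=\{(b,-cb):b\in I\}$, where $c>0$ and $I$ is an interval containing $0$.*
- *(b) A standard battery: $\Omega=[0,T]$, demand is any known profile, and $K$ is defined by $B\le D$, power limits, bounds on the stored energy, and a return to the initial charge at time $T$.*
- *(c) Free disposal: demand is arbitrary, and lowering the positive values of a feasible schedule to smaller nonnegative values keeps it feasible.*

The proof is in Appendix A.

## 4 The Price of Anarchy Analysis

**Definition 2 (PoA).** The price of anarchy of an instance is
$$\mathrm{PoA}(\mathcal I)=\frac{\sup_{B'\in K}W(B')}{\inf\{W(B):B\text{ maximizes }\Pi\text{ on }K\}},$$
with $0/0=1$.

### 4.1 Matching PoA Upper and Lower Bounds

Our first main result establishes the conjectured bound.

**Theorem 1.** *Let $d\ge1$ be real and $P(z)=z^d$. If $K$ permits withholding, then*
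$$\mathrm{PoA}(\mathcal I)\le\frac1{\kappa_d}=\frac1{1-\left(\frac d{d+1}\right)^{d+1}} .$$
*Two-level instances approach this bound.*

The proof is in Appendix B. The bound increases with the degree:

| $d$ | 1 | 2 | 3 | 4 | 5 | $\infty$ |
|---|---|---|---|---|---|---|
| $1/\kappa_d$ | $4/3$ | $27/19$ | $256/175$ | $3125/2101$ | $46656/31031$ | $e/(e-1)$ |
| approx. | 1.333 | 1.421 | 1.463 | 1.487 | 1.504 | 1.582 |

Thus an owner who can withhold always delivers more than 63% of the possible saving. Uncertainty and capacity limits never make matters worse than the single-peak example of Section 1.

Our second main result determines the asymptotic loss when withholding is not assumed.

**Theorem 2.** *For every $P\in\mathcal P_d$ and every convex $K$ containing $0$,*
$$\mathrm{PoA}(\mathcal I)\le\ln(d+1)+e .$$
*For $P(z)=z^d$, the supremum of the PoA over all instances is $(1+o(1))\ln d$ as $d\to\infty$.*

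The proof is in Appendix C. The lower-bound instance forces the dispatch to vary within the peak, so it lies outside the families in Proposition 1.

### 4.2 Implications of the PoA Bounds

The instance that gives the sharp constant in Theorem 2 is artificial. The next result shows that a logarithmic loss already occurs in two simple settings.

**Proposition 2.** *For every integer $d\ge1$, there are instances of each of the following kinds with PoA at least $(\ln d)/10$.*

- *(a) The price is $z^d$. The owner charges off-peak and must sell the whole charge in one peak slot whose demand is random.*
- *(b) The price is a polynomial of degree $d$ with nonnegative coefficients. Demand has two known levels and $K$ permits withholding.*

The proof is in Appendix D.

**The value of being allowed to discard energy.** In setting (a), energy bought for a rare high peak must also be sold on ordinary days, where it depresses the price. The owner responds by buying very little. Allowing disposal removes this effect.

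**Corollary 1.** *Let $P(z)=z^d$ and let $K$ be any convex set of schedules containing $0$. Let $K^+$ consist of all schedules that lie below some member of $K$. Then every profit maximizer $B$ on $K^+$ satisfies $W(B)\ge\kappa_d\sup_{B'\in K}W(B')$.*

Indeed, $K^+$ is convex, contains $K$, and has free disposal, so Theorem 1 applies. In the instance of Proposition 2(a), allowing the owner to throw energy away therefore raises welfare by a factor $\Omega(\log d)$.

**Monomials are not the worst polynomials.** In selfish routing, the worst polynomial with nonnegative coefficients and bounded degree is a monomial (Roughgarden, 2003). Storage behaves differently. By Theorem 2 and Proposition 2(b), the worst-case PoA for such polynomials is $\Theta(\log d)$, even when withholding is permitted.

### 4.3 Proof Highlights of Theorem 1

Let $B$ maximize profit. We use the marginal revenue
$$s=r'(B)=(D-B)^{d-1}\big(D-(d+1)B\big) \tag{2}$$
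as a shadow price for energy in each market. Withholding enters the proof only through the sign of $s$.

**Lemma 1 (No Overselling).** *If $P(z)=z^d$ and $K$ permits withholding, then every profit maximizer satisfies $B\le D/(d+1)$ almost everywhere. Equivalently for our purposes, $s\ge0$.*

At these shadow prices the markets separate. In each one the owner acts like a monopolist or a monopsonist who values energy at $s$. The next lemma compares its surplus with the largest possible surplus.

**Lemma 2 (Smoothness of One Market).** *Let $P(z)=z^d$, $D\ge0$, $b\le D/(d+1)$ and $s=r'(b)$. Then for every $b'\le D$,*
$$w(b)-sb\;\ge\;\kappa_d\,\big(w(b')-sb'\big).$$

For a sale, the key fact is that the curvature of the net price $P(D-u)-s$ decreases with the quantity $u$. A single curve of constant curvature therefore lies below the net price on the units that are sold and above it on the units that are withheld. For a purchase, we bound the two surplus areas directly. Integrating Lemma 2 and using the first-order condition for $B$ gives Theorem 1.

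## 5 Conclusion and Future Work

We have shown that the conjectured value $1/\kappa_d$ is the exact PoA of a strategic battery under monomial prices whenever the owner can withhold sales. Without this freedom the worst case is $(1+o(1))\ln d$. Two questions remain.

**Open Question 1:** What is the exact PoA for a fixed degree under arbitrary convex constraints? Theorem 2 determines it only asymptotically.

**Open Question 2:** What is the leading constant for polynomial prices when withholding is permitted? Our bounds place it between $1/10$ and $1$.

## Appendix A. Proof of Proposition 1

For (a), move $b$ toward $0$ until the sale meets the cap. The purchase shrinks in proportion. For (c), take $B'=\min\{B,\theta D\}$.

For (b), let $B_+$ and $B_-$ be the positive and negative parts of $B$, and define
$$Q(t)=\int_0^tB_+,\qquad C(t)=\int_0^tB_-,\qquad \widetilde Q(t)=\int_0^t\min\{B_+,\theta D\}.$$
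Periodicity gives $C(T)=Q(T)$. The increments of $\widetilde Q$ lie between $0$ and those of $Q$. Hence $\widetilde Q=\Phi\circ Q$ for a nondecreasing 1-Lipschitz function $\Phi$ on $[0,Q(T)]$ with $\Phi(0)=0$.

Put $\widetilde C=\Phi\circ C$ and let $B'$ be the derivative of $\widetilde Q-\widetilde C$. The increments of $\widetilde C$ lie between $0$ and those of $C$. So $B'$ has the form required by Definition 1 and respects the power limits.

The change in stored energy up to time $t$ is now $\Phi(C(t))-\Phi(Q(t))$. This lies between $0$ and the original change $C(t)-Q(t)$, and it vanishes at $T$. Thus $B'$ is feasible. ∎

## Appendix B. Proof of Theorem 1

### B.1 Two Facts about $\kappa_d$

For $\gamma\ge1$, put $t=1/(\gamma+1)\in(0,\tfrac12]$. Then
$$\Big(1+\frac1\gamma\Big)^{\gamma+1}=(1-t)^{-1/t}=\exp\Big(\sum_{k\ge0}\frac{t^k}{k+1}\Big).$$
The right side is increasing and convex in $t$. It equals $e$ at $t=0$ and $4$ at $t=\tfrac12$, so it is at most $3+2t$ on $[0,\tfrac12]$. Therefore
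$$\kappa_\gamma\ \text{decreases to }1-\tfrac1e\text{ as }\gamma\text{ grows},\qquad 1-\kappa_d\ \ge\ \frac1{3+\frac2{d+1}} . \tag{3}$$

### B.2 Proof of Lemma 1

By (2), $r$ is nondecreasing on $(-\infty,D/(d+1)]$. If $D>0$, it is strictly decreasing on $[D/(d+1),D]$.

Take $B'$ from Definition 1 with $\theta=1/(d+1)$. Then $r(B')\ge r(B)$ everywhere, with strict inequality where $B>D/(d+1)$. Since $B$ is optimal, that set has measure zero. Formula (2) then gives $s\ge0$. ∎

### B.3 Proof of Lemma 2

We have $s\ge0$ and
$$s=P(D-b)-bP'(D-b). \tag{4}$$
The function $b'\mapsto w(b')-sb'$ is concave and is maximized at $b^*=D-s^{1/d}$. It suffices to treat $b'=b^*$. Write
$$N=w(b)-sb,\qquad \Delta=\big(w(b^*)-sb^*\big)-N .$$
We must show that $N\ge\kappa_d(N+\Delta)$.

**Case $b=0$.** Here $s=D^d$ and $b^*=0$, so $N=\Delta=0$.

**Case $b>0$.** Let $f(u)=(D-u)^d-s$. By (4), $f(b)=-bf'(b)>0$. Hence $b<b^*$, and
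$$N=\int_0^bf,\qquad \Delta=\int_b^{b^*}f .$$
On $[0,b^*)$, define the curvature
$$\chi(u)=\frac{f(u)f''(u)}{f'(u)^2}=\frac{d-1}{d}\Big(1-\frac{s}{(D-u)^d}\Big).$$
Because $s\ge0$, the function $\chi$ is nonincreasing and takes values in $[0,1-1/d]$. Choose $\gamma\in[1,d]$ with $\chi(b)=1-1/\gamma$. Then
$$\big(f^{1/\gamma}\big)''=\tfrac1\gamma\,f^{1/\gamma-2}\,(f')^2\,\big(\chi-\chi(b)\big),$$
so $f^{1/\gamma}$ is convex on $[0,b]$ and concave on $[b,b^*)$.

Since $f'(b)=-f(b)/b$, the tangent to $f^{1/\gamma}$ at $b$ is $f(b)^{1/\gamma}\big(1+(1-u/b)/\gamma\big)$. Put
$$g(u)=f(b)\Big(1+\frac{1-u/b}{\gamma}\Big)_+^{\gamma}.$$
Then $f\ge g$ on $[0,b]$ and $f\le g$ on $[b,b^*]$. Direct integration gives
$$\int_b^\infty g=bf(b)\frac\gamma{\gamma+1},\qquad \int_0^\infty g=bf(b)\frac\gamma{\gamma+1}\Big(1+\frac1\gamma\Big)^{\gamma+1}.$$
Using (3) in the last step,
$$\frac N{N+\Delta}\ \ge\ \frac{\int_0^bg}{\int_0^\infty g}\ =\ \kappa_\gamma\ \ge\ \kappa_d .$$

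**Case $b<0$.** Put $x=-b$, $y=D+x$ and $f(u)=s-(D+u)^d$. The function $f$ is concave and decreasing on $u\ge0$, and it vanishes at $x^*=-b^*$. By (4), $f(x)=-xf'(x)=d\,x\,y^{d-1}>0$. Hence $x<x^*$, and
$$N=\int_0^xf,\qquad \Delta=\int_x^{x^*}f .$$
Let $A=xf(x)=d\,x^2y^{d-1}$. The function $f$ lies below its tangent at $x$, and that tangent vanishes at $2x$. So $\Delta\le A/2$.

Since $y\ge x$, we have $y-t\ge y(1-t/x)$ for $0\le t\le x$. Therefore
$$N-A=\int_0^x\big(y^d-(y-v)^d\big)\,dv=\int_0^x(x-t)\,d\,(y-t)^{d-1}\,dt\ \ge\ d\,x\,y^{d-1}\int_0^x\Big(1-\frac tx\Big)^d dt=\frac A{d+1}.$$
Combining the two bounds with (3),
$$\frac\Delta{N+\Delta}\ \le\ \frac{1/2}{3/2+1/(d+1)}\ =\ \frac1{3+\frac2{d+1}}\ \le\ 1-\kappa_d . \qquad ∎$$

### B.4 The Upper Bound

Let $B$ maximize profit, define $s$ by (2), and let $B'\in K$. The segment from $B$ to $B'$ lies in $K$, so the derivative of $\Pi$ along it is nonpositive at $B$. All functions are bounded and $r$ is continuously differentiable, so we may differentiate under the integral. This gives
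$$\int sB'\,d\mu\le\int sB\,d\mu . \tag{5}$$
Taking $B'=0$ shows that $\int sB\,d\mu\ge0$.

By Lemma 1, Lemma 2 applies almost everywhere. Using it and then (5),
$$\begin{aligned}
W(B)&=\int\big(w(B)-sB\big)\,d\mu+\int sB\,d\mu\\
&\ge\kappa_d\int\big(w(B')-sB'\big)\,d\mu+\int sB\,d\mu\\
&\ge\kappa_dW(B')+(1-\kappa_d)\int sB\,d\mu\ \ge\ \kappa_dW(B').
\end{aligned}$$

### B.5 Tightness

All our lower bounds use the following device to supply the energy that is sold.

**Lemma 3 (Cheap Charging).** *Suppose that $P$ is continuous with $P(0)=0$, and that $K$ is a polytope of nonnegative schedules. Add an off-peak slot of measure $\Lambda$ and demand $0$, in which each schedule $B$ buys its total energy $E=\int B\,d\mu$ at the constant rate $E/\Lambda$. As $\Lambda\to\infty$, the resulting changes in profit and welfare tend to $0$ uniformly on $K$.*

*Proof.* Both changes are at most $E\,P(E/\Lambda)$ in absolute value, and $E$ is bounded on $K$. ∎

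In particular, for any $\eta>0$ and all large $\Lambda$, every profit maximizer of the extended instance is within $\eta$ of the maximum profit in the original one.

For tightness we recall the instance of Jiang, Nie and Skoulakis (2026). Take one slot of measure $1$ and demand $1$, with $b\in[0,1]$, and extend it by Lemma 3. The result has the form in Proposition 1(a).

In the limit, the profit $b(1-b)^d$ has the unique maximizer $1/(d+1)$. The welfare is $\big(1-(1-b)^{d+1}\big)/(d+1)$. Its value at $1/(d+1)$ is $\kappa_d$ times its value at $1$, so the PoA tends to $1/\kappa_d$. ∎

## Appendix C. Proof of Theorem 2

### C.1 The Upper Bound

Let $R$ be the maximum profit. Every profit maximizer has welfare at least $R$. It therefore suffices to show that $W(B')\le(\ln(d+1)+e)R$ for every $B'\in K$ with $W(B')>0$.

Replace $B'$ by its welfare-maximizing multiple $tB'$ with $t\in(0,1]$. Define
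$$m(t)=\frac{d}{dt}W(tB')=\int B'P(D-tB')\,d\mu .$$
The choice of $B'$ gives $m(1)\ge0$. Also $t\,m(t)=\Pi(tB')\le R$ for $t\in[0,1]$.

We claim that $m(t)/(1-t)^d$ is nondecreasing on $[0,1)$. Put $\tau=1-t$. The function $m$ equals $m(1)\ge0$ plus a nonnegative mixture of terms
$$h(\tau)=b\big[(y+\tau b)^\gamma-y^\gamma\big],\qquad y=D-b\ge0,\quad 1\le\gamma\le d .$$

- If $b\ge0$, then $h(\tau)/\tau^\gamma=b\big[(y/\tau+b)^\gamma-(y/\tau)^\gamma\big]$ is nonnegative and nonincreasing in $\tau$.
- If $b<0$, then $h$ is nonnegative and concave with $h(0)=0$, so $h(\tau)/\tau$ is nonincreasing.

In both cases $h(\tau)/\tau^d$ is nonincreasing in $\tau$. So is $m(1)/\tau^d$, and the claim follows.

Let $t_0=1/(d+1)$. For $t\le t_0$, the claim gives $m(t)\le m(t_0)(1-t_0)^{-d}\le eR/t_0$. For $t\ge t_0$, we have $m(t)\le R/t$. Hence
$$W(B')=\int_0^1m(t)\,dt\ \le\ eR+R\ln(d+1).$$

### C.2 The Lower Bound

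The instance offers a modest schedule $u$ and an ambitious schedule $v$. Moving from $u$ toward $v$ floods a sequence of markets one after another. The profit lost in the earlier markets always exceeds the profit available in the next.

**Parameters.** Fix $\varepsilon\in(0,\tfrac12]$ and an integer $J\ge1$. Put
$$\varepsilon'=\varepsilon e^{-\varepsilon},\qquad R_j=(1+\varepsilon')^j,\qquad R=R_J,\qquad c=R-\tfrac12 .$$
Let $\omega_0=e$ and $\omega_j=R_{j-1}$ for $1\le j\le J$. Then $R_j=1+\varepsilon'\sum_{i=1}^j\omega_i$. Fix $L\ge2$ so large that
$$\Big(R+\sum_{j=0}^J\omega_j\Big)\Big/L\ \le\ \tfrac18 . \tag{6}$$
None of these numbers depends on $d$. Take $d$ large enough that $k_*=dL^{-2J-2}>1$.

**The instance.** Demand is $1$ throughout the peak. The peak consists of slots $j=0,\dots,J$ of measure $\omega_j$, and a tail indexed by $k\in[1,k_*]$ with measure $c\,dk/k$.

We write sales as $x=d\cdot b\in[0,d]$ and multiply profit and welfare by $d$. Per unit of measure they then satisfy
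$$r(x)=x(1-x/d)^d\le xe^{-x},\qquad \tfrac d{d+1}(1-e^{-x})\le w(x)\le\min\{x,1\}.$$

Let $K$ be the convex hull of $0$ and the following two schedules.

| | slot $0$ | slot $j\ge1$ | tail point $k$ |
|---|---|---|---|
| $u$ | $1$ | $\varepsilon$ | $0$ |
| $v$ | $d$ | $dL^{-2j}$ | $k$ |

Charging is supplied by Lemma 3. As $d\to\infty$,
$$\Pi(u)\to\omega_0/e+\varepsilon'\sum_{j\ge1}\omega_j=R .$$
So $\Pi(u)\ge R-\tfrac18$ for large $d$.

**Profit away from $u$.** Consider a feasible point $\beta u+\alpha v$ and put $a=\alpha d$. Slot $j$ sells $x_j=\beta u_j+aL^{-2j}$. We use three elementary bounds on $xe^{-x}$:

- it is at most $1/e$ for all $x$;
- it is at most $1/L$ for $x\ge L$;
- it is at most $\varepsilon'+1/L$ for $0\le x\le\varepsilon+1/L$.

First suppose that $L^{2j-1}\le a\le L^{2j+1}$ for some $1\le j\le J$. Then $x_i\ge L$ for $i<j$, and $x_i\le\varepsilon+1/L$ for $i>j$. The tail earns at most $c\,\alpha k_*\le c/L$. By (6),
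$$\Pi\ \le\ \frac{\omega_j}e+\varepsilon'\sum_{i>j}\omega_i+\frac18\ =\ \frac{R_{j-1}}e+R-R_j+\frac18\ \le\ R-\frac12 ,$$
where the last step uses $R_j\ge R_{j-1}\ge1$.

Next suppose that $a\ge L^{2J+1}$. Then every $x_j$ is at least $L$, and the tail earns at most $c\int_0^\infty\alpha e^{-\alpha k}\,dk=c$. So $\Pi\le c+\tfrac18=R-\tfrac38$.

**The owner's welfare.** A point within $\tfrac18$ of the maximum profit earns at least $R-\tfrac14$. By the two cases above, it has $a\le L$. Then $x_j\le\varepsilon+1/L$ for all $j\ge1$, and its welfare is at most
$$\omega_0+\sum_{j\ge1}\omega_j\Big(\varepsilon+\frac1L\Big)+\frac cL\ \le\ e+e^\varepsilon(R-1)+\frac18\ \le\ e^\varepsilon R+2 .$$

**The planner's welfare.** The tail alone gives
$$W(v)\ \ge\ \frac{cd}{d+1}\int_1^{k_*}(1-e^{-k})\,\frac{dk}k\ \ge\ \frac{cd}{d+1}\big(\ln d-(2J+2)\ln L-1\big).$$

Choose $\Lambda$ in Lemma 3 large enough for each $d$. The resulting instances $\mathcal I_d$ satisfy
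$$\liminf_{d\to\infty}\frac{\mathrm{PoA}(\mathcal I_d)}{\ln d}\ \ge\ \frac{R-1/2}{e^\varepsilon R+2}.$$
Letting $J\to\infty$ and then $\varepsilon\to0$ brings the right side to $1$. ∎

## Appendix D. Proof of Proposition 2

In both instances the only decision is the sale $b\in[0,1]$. Charging is supplied by Lemma 3.

For (a), the peak has states $k=1,\dots,d$ with demand $d/k$ and measure $(k/d)^d$. It has one further state with demand $1$ and measure $2e(d+1)$. The same $b$ is sold in every state.

For (b), the peak is one slot of measure $1$ and demand $1$, and
$$P(z)=\sum_{k=1}^dz^k+2e(d+1)z^d .$$
This instance permits withholding by Proposition 1(a).

In both cases $\Pi(b)=b\,m(b)$ and $W(b)=\int_0^bm$, where
$$m(b)=\sum_{k=1}^d\varphi_k(b)+2e(d+1)(1-b)^d .$$
Here $\varphi_k(b)=(1-kb/d)^d$ in (a) and $\varphi_k(b)=(1-b)^k$ in (b). By concavity of the logarithm, both choices satisfy
$$(1-b)^k\le\varphi_k(b)\le e^{-kb}.$$

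The sum over $k$ contributes at most $b/(e^b-1)\le1$ to the profit. At $b=1/(d+1)$, the last term alone earns $2e\big(\tfrac d{d+1}\big)^d>2$. So at any point close enough to maximum profit, the last term earns more than $1$.

With $x=db$, that term earns at most $4e\,xe^{-x}$, which is less than $1$ for $x\ge4$. Hence the owner chooses $db<4$, and its welfare is at most $db+2e<9.5$.

The planner can choose $b=1$ and obtain at least
$$\sum_{k=1}^d\frac1{k+1}+2e>\ln d+4 .$$
For large $\Lambda$, the PoA is therefore at least $(\ln d)/10$. ∎
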